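# Interacting Scalar Fields in Any Dimension: Curvature-Squared Action and Pseudolocal Cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Shaynkman–Vasiliev action, which is bilinear in the "unfolded" curvatures of a free scalar field, is extended to all orders in interactions. The result holds for every $d\ge3$ and every first-derivative Lagrangian of scalars in arbitrary external gravitational and Yang–Mills fields, expanded around flat or $(A)dS$ space. The action equals the standard one up to a total derivative, so the extra fields decouple identically. It exists if and only if no mass belongs to the series $m^2=\lambda^2k(k+d-1)$. It is also shown that bilinear and higher conserved currents built from Weyl zero-forms of any spin are pseudolocally exact, unless the Weyl modules have finite-dimensional submodules. For a scalar of the $k$-th special mass in $(A)dS_d$, the spin-$s$ current is exact precisely when $s\ge k+2$.

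## 1 Introduction

Shaynkman and Vasiliev [1] rewrote the free Klein–Gordon action as an expression bilinear in the left hand sides of the unfolded field equations. This puts the scalar on the same footing as higher spin gauge fields, whose actions are bilinear in curvatures [2]. Their action contains infinitely many fields, all but two of which drop out of its variation. It was expected to be the first term of a nonlinear action of the same kind.

Our purpose is to determine when such a nonlinear action exists for self-interactions and for couplings to gravity and Yang–Mills fields. The construction of [1] has two limitations. First, it is quadratic: the minimal Yang–Mills coupling destroys both the equivalence with the standard action and the decoupling of the extra fields. Second, its coefficients have poles at

$$m^2=\lambda^2k(k+d-1),\qquad k=0,1,2,\dots,\tag{1.1}$$

where $\lambda^{-1}$ is the $AdS$ radius. We call these masses *special*. In flat space the only special mass is $m=0$.

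Actions bilinear in curvatures were later found for free massive fields of spin $s\ge2$ [3]. Nonlinear unfolded equations for a scalar are known [4], as are Lagrangians linear in unfolded curvatures [5]. To our knowledge, an all-order version of the action of [1] has not been obtained.

The problem is controlled by the cohomology of *pseudolocal* forms, which may contain derivatives of all orders. Prokushkin and Vasiliev [6] discovered that the bilinear currents of massless matter in $AdS_3$ are exact in this class. This was extended in [1] to the spin-one current of a scalar in any dimension. The cohomology linear and quadratic in a conformal scalar in $AdS_3$ was computed in [7]. Related cohomology of the $3d$ and $4d$ higher spin algebras was found in [8].

We obtain the following results for all $d\ge3$.

1. The curvature-squared action exists to all orders if no mass is special. Otherwise it does not exist even at the free level.
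2. Every closed pseudolocal form of degree $p\ge2$ that contains a scalar of non-special mass is exact, whatever its other arguments are.
3. For fields of any spin whose Weyl modules have no finite-dimensional submodules, all bilinear and higher currents built from the zero-forms are exact.
4. For scalars of special masses in $(A)dS_d$, we compute the cohomology in all degrees $p\ge2$ and determine which spin-$s$ currents remain nontrivial.

As in [1, 6], pseudolocal expressions are formal series. Their exactness does not imply that an interaction is physically trivial [1, 9].

Section 2 fixes the notation. Sections 3, 4 and 5 establish the results 2, 3 and 4. The nonlinear curvatures are introduced in Section 6, and the action is derived in Section 7. Section 8 discusses what remains open.

## 2 "Unfolded" Equations and Pseudolocal Forms

Throughout, $d\ge3$, the metric is mostly minus, and $\lambda^2$ is any real number. The isometry algebra is $\mathfrak g=\mathfrak h\oplus\mathfrak p$, where $\mathfrak h=o(d-1,1)$ and $\mathfrak p$ is spanned by the translations $P_a$. The frame is $e^a$ and the Lorentz derivative is $D$. The $(d-1)$-forms $\Sigma_a$ obey $e^b\Sigma_a=\delta^b_a\,{\rm vol}$. Exterior products are implicit.

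By a *module* we mean a $\mathfrak g$-module which is a direct sum of finite-dimensional $\mathfrak h$-modules. Its elements are finite sequences of Lorentz tensors or spinors. A module $M$ defines an unfolded system

$$\mathcal DC\equiv(D+e^aP_a)C=0,\qquad \mathcal D^2=0,\tag{2.1}$$

in which the zero-form $C(x)$ is allowed to be an infinite sequence. We call $M$ the Weyl module of the system.

Let $T_k$ be the space of traceless symmetric tensors $c^{a(k)}$ of rank $k$. The scalar module of [1] is $T(m)=\bigoplus_kT_k$, with $e^aP_a=\sigma_-+\sigma_+$ and

$$(\sigma_-C)^{a(k-1)}=e_b\,c^{a(k-1)b},\qquad(\sigma_+C)^{a(k+1)}=f(k)\,P_\perp\big(e^ac^{a(k)}\big),\tag{2.2}$$

$$f(k)=\frac{k+1}{2k+d}\Big(\lambda^2k(k+d-1)-m^2\Big).\tag{2.3}$$

Here $P_\perp$ projects onto traceless symmetric tensors. It is shown in [1] that (2.1) is then equivalent to

$$(\Box+m^2)c=0,\qquad c^{a_1\dots a_k}=(-1)^kP_\perp D^{a_1}\cdots D^{a_k}c.\tag{2.4}$$

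A mass is special exactly when some $f(k)$ vanishes.

For modules $M$ and $N$, a pseudolocal $p$-form is an element

$$J\in{\rm Hom}_{\mathfrak h}(\Lambda^p\mathfrak p\otimes M,\,N),\qquad J(C)=e^{a_1}\cdots e^{a_p}J_{a_1\dots a_p}(C).\tag{2.5}$$

Since $M$ is a direct sum, $J$ may involve infinitely many components of $C$ with arbitrary coefficients. It is local if it involves finitely many. Forms that are $n$-linear in the fields correspond to $M=M_1\otimes\dots\otimes M_n$. By (2.1), the covariant derivative of $J(C)$ is

$$(QJ)(C)=e^a\big(P_aJ(C)-J(P_aC)\big).\tag{2.6}$$

We denote the cohomology of $Q$ by $H^p(M,N)$. A conserved current is a closed $(d-1)$-form with finite-dimensional $N$, where $N^*$ is the space of Killing parameters.

The complex (2.5), (2.6) is that of relative Lie algebra cohomology. We use three standard facts (see [10], Chapter I).

**(a)** One has $H^p(M,N)={\rm Ext}^p(M,N)$ in the category of modules. A short exact sequence gives a long exact sequence, whose connecting maps are Yoneda products with the class of the extension.

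**(b)** Let $I=U(\mathfrak g)\otimes_{U(\mathfrak h)}\mathbb R$. Then $H^p(I\otimes M,N)=0$ for $p>0$ and all $M,N$. Indeed, $I\otimes M\cong U(\mathfrak g)\otimes_{U(\mathfrak h)}M$, and this module is projective because ${\rm Hom}_{\mathfrak h}(M,\cdot)$ is exact.

**(c)** If $\lambda\neq0$ and $F,N$ are finite-dimensional, then

$$H^p(F,N)\cong\begin{cases}{\rm Hom}_{\mathfrak g}(F,N),&p=0,\ d,\\0,&\text{otherwise.}\end{cases}\tag{2.7}$$

Indeed, by Wigner's lemma only the $\mathfrak g$-invariant part of $F^*\otimes N$ contributes. The only Lorentz invariant forms built from $e^a$ are $1$ and ${\rm vol}$.

## 3 Pseudolocal Cohomology and Scalar Fields

We show that *for non-special $m$ and arbitrary modules $M,N$*

$$H^p\big(T(m)\otimes M,\,N\big)=0,\qquad p\ge2.\tag{3.1}$$

Define $V(m)$ on the same space $\bigoplus_kT_k$ by moving the factor $f(k)$ from $\sigma_+|_{T_k}$ to $\sigma_-|_{T_{k+1}}$. The map

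$$\pi:V(m)\to T(m),\qquad\pi|_{T_k}=f(0)f(1)\cdots f(k-1),\tag{3.2}$$

intertwines the operators $P_a$. For non-special $m$ it is invertible, so $V(m)$ is a module. By continuity in $m^2$, it is a module for every $m$.

Since $\sigma_+$ has no vanishing coefficients in $V(m)$, this module is generated by $v=1\in T_0$. Moreover,

$$P^aP_av=d\,f(0)\,v=-m^2v.$$

Let $z:I\to I$ be the module map sending $1$ to $(P^aP_a+m^2)1$. Then $V(m)$ is a quotient of $I/zI$.

By the Poincaré–Birkhoff–Witt theorem, the graded space associated with $I$ is the polynomial algebra $S(\mathfrak p)$, on which $z$ acts as multiplication by $P^aP_a$. Hence $z$ is injective, and $I/zI$ consists of one copy of each $T_k$. So does $V(m)$. We therefore have, for every $m$, an exact sequence

$$0\to I\xrightarrow{\;z\;}I\to V(m)\to0.\tag{3.3}$$

Tensoring it with $M$ and using (a) and (b), we obtain

$$H^p\big(V(m)\otimes M,\,N\big)=0,\qquad p\ge2.\tag{3.4}$$

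For non-special $m$, the isomorphism (3.2) turns (3.4) into (3.1).

The bound on $p$ is sharp. The one-form $\partial\sigma_+/\partial m^2$ is closed, because $\mathcal D^2=0$ for all $m$. If it were $QK$, the operator $K$ would be a number on each $T_k$ and would commute with $\sigma_-$. It would then be a constant, giving $QK=0$. Thus $H^1(T(m),T(m))\ne0$.

This argument is dual to Vinogradov's two-line theorem [11], which confines the *local* cohomology of a non-gauge system to the degrees $d-1$ and $d$. The pseudolocal cohomology is confined instead to the degrees $0$ and $1$. Dual pairs of Weyl modules, such as $V$ and $T$, are discussed in [12].

## 4 Currents of Fields of Any Spin

For a general Weyl module there is no sequence like (3.3). Nevertheless, *if $M_1,\dots,M_n$ have no non-zero finite-dimensional submodules, $M_0$ is arbitrary and $N$ is finite-dimensional, then*

$$H^p(M_0\otimes M_1\otimes\dots\otimes M_n,\,N)=0,\qquad p>\max(1,\,d-n).\tag{4.1}$$

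For $n\ge2$ this range includes $p=d-1$, so all conserved currents are exact. The hypothesis holds for every infinite-dimensional irreducible Weyl module. The field may be bosonic or fermionic, massive or a gauge field, and of any symmetry type.

To prove (4.1), complexify and absorb $N^*$ into $M_0$. The complex (2.5) is then dual to the chain complex

$$\big(\Lambda^p\mathfrak p\otimes M_0\otimes\dots\otimes M_n\big)^{\mathfrak h},\tag{4.2}$$

so it suffices to show that the homology of (4.2) vanishes in the stated range. Homology commutes with directed unions. We may therefore assume that every $M_i$ is finitely generated.

**Choice of filtration.** Let $M$ be generated by a finite-dimensional $\mathfrak h$-stable subspace. Let $M^{(j)}$ be the space obtained from it by at most $j$ translations, with $M^{(j)}=0$ for $j<0$. The associated graded space ${\rm gr}\,M$ is a finitely generated module over $S=S(\mathfrak p)$. Its torsion, by which we mean the elements annihilated by a power of $\mathfrak p$, is finite-dimensional.

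If $M$ has no finite-dimensional submodules, the torsion can be removed. Put

$$\bar M^{(j)}=\{x\in M:\ \mathfrak p^rx\subset M^{(j+r)}\ \text{for all sufficiently large }r\}.\tag{4.3}$$

These spaces are $\mathfrak h$-stable, contain $M^{(j)}$, and obey $\mathfrak p\bar M^{(j)}\subset\bar M^{(j+1)}$.

An element of $\bar M^{(j)}$ outside $M^{(j)}$ gives non-zero torsion of degree greater than $j$. Hence $\bar M^{(j)}=M^{(j)}$ for large $j$, and every $\bar M^{(j)}$ is finite-dimensional. As $j\to-\infty$ these spaces stabilize to a finite-dimensional submodule, which must be zero. The new graded module is therefore again finitely generated.

It has no torsion, because $\mathfrak px\subset\bar M^{(j)}$ implies $x\in\bar M^{(j-1)}$. Thus none of its finitely many associated primes contains $\mathfrak p$, and a generic element of $\mathfrak p$ acts on it injectively.

We use the filtration (4.3) for $M_1,\dots,M_n$ and the original one for $M_0$. Let $A_i$ be the resulting graded modules. The graded complex associated with (4.2) is the invariant part of the Koszul complex

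$$K_p=\Lambda^p\mathfrak p\otimes A_0\otimes\dots\otimes A_n$$

of the elements $P_a^{(0)}+\dots+P_a^{(n)}$ of the ring $S^{\otimes(n+1)}$. The filtration is exhaustive and bounded below. It remains to show that $H_p(K)=0$ in the range (4.1).

**Support of the homology.** The module ${\rm Ext}^j_S(A_i,S)$ is supported in codimension at least $j$. Its support is invariant under the complex Lorentz group, all of whose non-zero orbits in $\mathbb C^d$ have codimension one. For $j\ge2$ it is therefore supported at the origin. Thus, near any non-zero point, $A_i$ has a free resolution of length at most one.

If $A_i$ is replaced by $S$, the elements $P_a^{(0)}+\dots+P_a^{(n)}$ form a regular sequence, as one sees by shifting the variables $P^{(i)}_a$. The Koszul homology then vanishes in positive degrees. It follows that $H_p(K)$ with $p\ge2$ vanishes near every point at which some $P^{(i)}\neq0$. Hence it has finite length.

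**Depth.** We finish with the argument of the Peskine–Szpiro acyclicity lemma [13]. Localize at the origin. The injective elements of $\mathfrak p$ found above, one for each of $A_1,\dots,A_n$, form a regular sequence. So ${\rm depth}\,K_p\ge n$.

Suppose that the highest degree with $H_q(K)\neq0$ is $q\ge2$. Then the sequence

$$0\to K_d\to\dots\to K_q\to K_q/\partial K_{q+1}\to0$$

is exact. The depth lemma [13] states that ${\rm depth}(Y/X)\ge\min({\rm depth}\,Y,\ {\rm depth}\,X-1)$ for $X\subset Y$. Applying it $d-q$ times gives

$${\rm depth}\,(K_q/\partial K_{q+1})\ge n-(d-q).$$

This quotient contains $H_q(K)$, a non-zero module of finite length, so its depth is zero. Therefore $q\le d-n$, which proves (4.1).

**A criterion for bilinear currents.** Let $\lambda\neq0$, let $M_1,M_2$ be finitely generated, and let $F_i$ be the largest finite-dimensional submodule of $M_i$. Then *a current on $M_1\otimes M_2$ is exact if and only if its restrictions to $F_1\otimes M_2$ and $M_1\otimes F_2$ are exact.*

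Necessity is clear. For sufficiency put $Y=F_1\otimes M_2+M_1\otimes F_2$. The quotient of $M_1\otimes M_2$ by $Y$ is $(M_1/F_1)\otimes(M_2/F_2)$, to which (4.1) applies. Hence restriction to $Y$ is injective on $H^{d-1}$. Next consider

$$0\to F_1\otimes F_2\to(F_1\otimes M_2)\oplus(M_1\otimes F_2)\to Y\to0.$$

A class in $H^{d-1}(Y,N)$ that vanishes on both summands comes from $H^{d-2}(F_1\otimes F_2,N)$. This group is zero by (2.7).

## 5 Special Values of Mass

Let $\lambda\ne0$, and let $m$ be given by (1.1). Since $f(k)=0$, the space $F=\bigoplus_{j\le k}T_j$ is a submodule of $T=T(m)$. It is the largest finite-dimensional one, because $f(j)\ne0$ for $j\neq k$. The solutions with values in $F$ are the shift modes [14], that is, the harmonic polynomials of degree $k$ in the ambient space. Thus $F$ is the traceless symmetric rank-$k$ representation of $\mathfrak g$.

We first show that *for special masses $m_1,\dots,m_n$, finite-dimensional $N$ and $2\le p\le d$*

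$$\dim H^p\big(T(m_1)\otimes\dots\otimes T(m_n),N\big)=\binom{n}{d-p}\dim{\rm Hom}_{\mathfrak g}(F_1\otimes\dots\otimes F_n,N).\tag{5.1}$$

Together with (3.1), this determines the cohomology in degrees $p\ge2$ for any collection of scalars in $(A)dS_d$.

The image of the map (3.2) is $F$. Its kernel is isomorphic to $W=T/F$, the isomorphism being multiplication of $T_j$ by $f(k+1)\cdots f(j-1)$. So there are exact sequences

$$0\to F\to T\to W\to0,\qquad0\to W\to V\to F\to0.\tag{5.2}$$

After tensoring with any module $M$, they give connecting maps

$$H^{p-1}(F\otimes M,N)\xrightarrow{\;\alpha\;}H^p(W\otimes M,N)\xrightarrow{\;\alpha'\;}H^{p+1}(F\otimes M,N).$$

By (3.4), $\alpha'$ is bijective for $p\ge2$. The composite $\alpha'\alpha$ is induced by the Yoneda product of the two extensions (5.2). This product lies in $H^2(F,F)$, which vanishes by (2.7). Hence $\alpha=0$ for $p\ge2$, and the first sequence in (5.2) yields

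$$0\to H^{p+1}(F\otimes M,N)\to H^p(T\otimes M,N)\to H^p(F\otimes M,N)\to0,\qquad p\ge2.\tag{5.3}$$

Apply (5.3) to each of the $n$ factors. The left hand side of (5.1) becomes

$$\sum_j\binom nj\dim H^{p+j}(F_1\otimes\dots\otimes F_n,N).$$

By (2.7) only $j=d-p$ contributes, which proves (5.1).

Iterating $\alpha'$ also gives $H^{d-n}(W^{\otimes n},F^{\otimes n})\neq0$ for $d-n\ge2$. So the bound in (4.1) is sharp.

We now turn to the Noether currents. From $D_ac=-c_a$ and $D_ac^a=m^2c$ it follows that the Klein–Gordon form

$$\omega(C,C')=(c\,c'^a-c^ac')\,\Sigma_a\tag{5.4}$$

is closed. Every finite-dimensional subspace $\mathcal K\subset U(\mathfrak g)$ that is stable under the adjoint action defines a current with values in $\mathcal K^*$,

$$J_{\mathcal K}(u;C,C')=\omega(C,uC'),\qquad u\in\mathcal K.\tag{5.5}$$

The spin-$s$ current corresponds to the traceless Killing tensors of rank $s-1$. After complexification, they form the span $\mathcal K_s$ of the powers $X^{s-1}$, where $X=\xi\wedge\eta\in\mathfrak g$ and the ambient vectors $\xi,\eta$ span a null plane.

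We claim that *for $\lambda\ne0$ and the mass (1.1), the spin-$s$ current is pseudolocally exact if and only if $s\ge k+2$. For $\lambda=m=0$, no non-zero current (5.5) is exact.*

**The obstruction.** For any $\lambda$, suppose that $\mathcal K$ acts nontrivially on a finite-dimensional submodule $F\subset T$, and that $J_{\mathcal K}=QU$. Restrict $C'$ to $F$. By Lorentz invariance, $U$ then contains only finitely many components of $C$, so it is local.

Choose covariantly constant $u(x)$ and $C'(x)$ with $uC'\ne0$. The scalar component $\psi$ of $uC'$ is a non-zero solution of the Klein–Gordon equation. For every solution $C$ we have

$$\omega(C,uC')=\mathrm dU(u;C,C').$$

Integrate this over a spacelike hypersurface through a point where $\psi\ne0$. As Cauchy data for $c$, take $c=0$ and a non-negative bump function near that point for the normal derivative. The left hand side has a non-zero integral. The right hand side has zero integral, since $U$ has compact support on the hypersurface. This is a contradiction, so $J_{\mathcal K}$ is not exact.

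For $\lambda=m=0$ one has $\sigma_+=0$, and $T$ is a union of finite-dimensional submodules. This proves the second half of the claim.

Now let $\lambda\ne0$. On ambient vectors $X^2=0$, so $X^{k+1}=0$ on $F$. On the other hand, $X^k\zeta^{\otimes k}=k!\,(X\zeta)^{\otimes k}\ne0$ for a generic null vector $\zeta$. Thus $\mathcal K_sF=0$ exactly when $s\ge k+2$, and the currents with $s\le k+1$ are not exact.

**Exactness for $s\ge k+2$.** For $X\in\mathfrak g$, let $\iota_X$ denote contraction with the $\mathfrak p$-component of $X$. Regard $X$ as an additional argument, lying in the adjoint module. Since $\omega$ is closed and Lorentz invariant, (2.6) gives the Cartan formula

$$\omega(XC,C')+\omega(C,XC')=-Q\big(\iota_X\omega(C,C')\big).$$

Using it $s-1$ times, we find that $\omega(C,uC')$ is cohomologous to $(-1)^{s-1}\omega(uC,C')$ for $u\in\mathcal K_s$. The first form vanishes on $T\otimes F$ and the second on $F\otimes T$. By the criterion of Section 4, the current is exact.

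For example, for a scalar with $m=0$ in $AdS_d$ the stress tensor is pseudolocally exact, while the electric current is not. For use in Section 7 we record the case $\mathcal K=\mathbb R\cdot1$: *the form $\omega$ is not exact at any special mass.*

## 6 Nonlinear "Unfolded" System

Let $\phi^i$ be finitely many real scalars in an orthogonal representation of a compact group $G$. From now on, $D$ is the torsion-free covariant derivative for an arbitrary metric and an arbitrary $G$-connection. These fields are external and obey no equations.

Consider the Taylor coefficients of the metric in normal coordinates and of the connection in the radial gauge, with their vacuum values subtracted. Let $y^I$ be their independent Lorentz-irreducible components. They freely generate the algebra of the curvatures and their covariant derivatives. Each $D_ay^I$ is a polynomial in the $y$'s without constant term.

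We assign *order* one to $y^I$, to $\phi$ and to each derivative of $\phi$. Consider any Lorentz and $G$ invariant Lagrangian

$$\ell=\tfrac12D^a\phi\cdot D_a\phi-\tfrac12\sum_im_i^2(\phi^i)^2+\ell_{\rm int}(\phi,D_a\phi,y).\tag{6.1}$$

Here $\ell_{\rm int}$ is a series which starts at order three, is polynomial in each order, and is at least quadratic in the scalars. This includes potentials, sigma-model metrics and non-minimal couplings. Suppressing the index $i$, we put

$$\Pi^a=\frac{\partial\ell}{\partial(D_a\phi)},\qquad\mathcal E=\frac{\partial\ell}{\partial\phi}-D_a\Pi^a.$$

The off-shell jets are freely parametrized by $y^I$ and the symmetrized derivatives of $\phi$. Replace the latter by two sets of variables. The first consists of their traceless parts $C^A=(c,c^a,c^{a(2)},\dots)$, defined as in (2.4) with $c=\phi$. The second consists of the expressions $D_{(a_1}\cdots D_{a_k)}\mathcal E$.

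The linear part of such an expression is minus the trace of the derivative of rank $k+2$, plus terms of lower rank. So the change of variables is invertible at the linear level, and hence order by order.

The ideal generated by the second set is stable under $D_a$, because reordering derivatives of $\mathcal E$ only produces curvatures times lower derivatives of $\mathcal E$. The quotient is the algebra of series in $C$ and $y$. The derivations $D_a$ act on it and still obey the Ricci identity. Write

$$D_aC^A=-q^A_a(C,y).$$

The series $q_a$ is polynomial in each order and vanishes at $C=0$. By (2.4), its linear part is $P_aC$ in the module $\mathbf T=\bigoplus_iT(m_i)$.

Now regard all $C^A(x)$ as independent fields and define the curvatures

$$R^A=DC^A+e^aq^A_a(C,y).\tag{6.2}$$

The equations $R^A=0$ are the unfolded form of $\mathcal E=0$. We denote the two lowest curvatures by $\rho=Dc+e^ac_a$ and $\rho^a$.

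We use the variational bicomplex of this system [11, 5] (see also [15] for its unfolded counterpart). On the even variables $C,y$ and the odd variables $e,R$, define odd derivations by

$$QC^A=-e^aq^A_a,\qquad Qy^I=e^aD_ay^I,\qquad QR^A=-e^aR^B\frac{\partial q^A_a}{\partial C^B},\qquad\delta C^A=R^A,\tag{6.3}$$

all other values being zero. By inspection, $\delta^2=0$ and $Q\delta+\delta Q=0$.

By the Ricci identity, $Q^2$ acts on $C$ and $y$ as a Lorentz and gauge rotation whose parameters are the Riemann and Yang–Mills two-forms. The same then holds on $R=\delta C$. It holds on $e$ by the first Bianchi identity. Hence $Q^2=0$ on invariant forms.

For arbitrary fields $C^A(x)$, equation (6.2) gives $DC=(Q+\delta)C$ and

$$DR=D^2C-(Q+\delta)QC=QR.$$

So the space-time differential of an invariant form is, off shell,

$$\mathrm d=Q+\delta.\tag{6.4}$$

It remains to specify the class of series. Define the *weight* of an irreducible tensor as the largest eigenvalue of a fixed boost generator, normalized so that $T_k$ has weight $k$. The weight of a monomial in $C,R,y$ is the sum of the weights of its factors. A series is *pseudolocal* if it has finitely many terms of each order and weight. When the $y^I$ are absent, this is the class (2.5).

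The operator $Q$ acts on this class. Indeed, if a monomial of weight $w'$ occurs in the image of a variable of weight $w$, Lorentz covariance requires $w\le w'+1$. Thus $Q$ lowers the weight by at most one, and it does not lower the order. Each order and weight therefore receives finitely many contributions.

Let $\mathcal A^{p,r}$ be the space of Lorentz and $G$ invariant pseudolocal forms of degree $p$ in $e$ and degree $r$ in $R$, every term of which contains at least one factor $C$ or $R$. Then $Q$ maps $\mathcal A^{p,r}$ to $\mathcal A^{p+1,r}$, and $\delta$ maps it to $\mathcal A^{p,r+1}$.

## 7 Interacting Action

Substitute $\phi=c$ and $D_a\phi=-c_a$ in $\ell$ and $\Pi^a$. The standard first-order form of (6.1) is

$$L_1=\ell\,{\rm vol}+\chi,\qquad\chi=\rho\,\Pi^a\Sigma_a=\Pi^a(D_ac+c_a)\,{\rm vol}.\tag{7.1}$$

The Hessian of $\ell$ with respect to $D_a\phi$ is invertible as a series. Variation with respect to $c_a$ therefore gives $c_a=-D_ac$, after which (7.1) reduces to (6.1).

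Our main result is the following. *If no $m_i$ is special, there are a pseudolocal $(d-2)$-form $E_{AB}(C,y)$ and a pseudolocal $(d-1)$-form $\beta$ such that, identically and to all orders,*

$$L_1=E_{AB}(C,y)\,R^AR^B+\mathrm d\beta,\tag{7.2}$$

*with both terms Lorentz and gauge invariant. If some $m_i$ is special, no identity (7.2) exists, even at the quadratic order.*

**Vanishing of the nonlinear cohomology.** Let all masses be non-special. We first show that every $Q$-closed element of $\mathcal A^{p,r}$ with $p\ge2$ is $Q$-exact.

Let $Q_0$ be the part of $Q$ that preserves the order. It preserves separately the numbers $n,r,l$ of factors $C,R,y$.

Consider the series of degree $l$ in $y$ that have finitely many terms of each weight. Let $N_l$ consist of those which lie in finite-dimensional Lorentz multiplets. The linearized derivatives $D_a$ make $N_l$ a module, since their commutator is given by the vacuum curvature.

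The sector $(n,r,l)$ is the $G$-invariant part of the complex (2.5), (2.6) with

$$M=S^n\mathbf T\otimes\Lambda^r\mathbf T,\qquad N=N_l.$$

Since $n+r\ge1$, the module $M$ is a direct summand of $\mathbf T\otimes\mathbf T^{\otimes(n+r-1)}$. So (3.1) applies. It is essential here that (3.1) allows infinite-dimensional $N$. Averaging over $G$ makes the primitive invariant. Hence $Q_0$ has no cohomology for $p\ge2$.

Now let $Q\gamma=0$. The lowest-order term of $\gamma$ is $Q_0$-closed, so it equals $Q_0\tau$ for some $\tau$ of the same order. The form $\gamma-Q\tau$ is closed and starts at a higher order. Iterating, we obtain a pseudolocal primitive of $\gamma$.

**Construction of the action.** From (6.3) we have $Q\rho=-e^a\rho_a$. Therefore

$$Q\chi=\big(\rho_a\Pi^a-\rho\,D_a\Pi^a\big){\rm vol},\qquad\delta(\ell\,{\rm vol})=\Big(\rho\,\frac{\partial\ell}{\partial\phi}-\rho_a\Pi^a\Big){\rm vol}.$$

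Here $D_a$ is the derivation of the quotient algebra of Section 6, in which $\mathcal E=0$. Adding the two expressions gives

$$Q\chi+\delta(\ell\,{\rm vol})=0.\tag{7.3}$$

The form $\ell\,{\rm vol}\in\mathcal A^{d,0}$ is $Q$-closed, because it has top degree in $e$. Hence

$$\ell\,{\rm vol}=Q\beta_0,\qquad\beta_0\in\mathcal A^{d-1,0}.\tag{7.4}$$

By (7.3) and (7.4),

$$Q(\chi-\delta\beta_0)=Q\chi+\delta Q\beta_0=0.$$

The form $\chi-\delta\beta_0$ lies in $\mathcal A^{d-1,1}$, and $d-1\ge2$. Hence

$$\chi-\delta\beta_0=Q\beta_1,\qquad\beta_1\in\mathcal A^{d-2,1}.\tag{7.5}$$

Using (6.4), we obtain

$$\mathrm d(\beta_0+\beta_1)=\ell\,{\rm vol}+\chi+\delta\beta_1.$$

This is (7.2), with

$$E_{AB}R^AR^B=-\delta\beta_1,\qquad\beta=\beta_0+\beta_1.\tag{7.6}$$

Thus the action $\mathcal S=\int E_{AB}R^AR^B$ has the same local variation with respect to $C^A$ as $\int L_1$. Its equations are $c_a=-D_ac$ and $\mathcal E=0$. The extra fields decouple to all orders:

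$$\frac{\delta\mathcal S}{\delta c^{a(k)}}\equiv0,\qquad k\ge2.\tag{7.7}$$

The iteration can start from any lowest-order solution of (7.4) and (7.5). The free action of [1], together with its boundary term, provides such a solution. So $\mathcal S$ can be chosen to begin with that action, up to normalization.

**Special masses.** Suppose that $L_1=L+\mathrm d\beta$ with $L\in\mathcal A^{d-2,2}$ and any invariant pseudolocal $\beta$. Apply $\mathrm d$ and take the part bilinear in $R$. This gives $QL=\delta\chi$.

At order two $\Pi^a=-c^a$, and the equation becomes

$$Q_0L_{(2)}=\rho\,\rho^a\Sigma_a=\tfrac12\sum_i\omega(R_i,R_i),\tag{7.8}$$

where $L_{(2)}$ has constant coefficients and $R_i$ denotes the curvatures of the $i$-th field. The operator $Q_0$ does not mix different fields. Since the $R^A$ anticommute and $\omega$ is antisymmetric, (7.8) implies that $\omega$ is exact on $T(m_i)\otimes T(m_i)$ for every $i$. By Section 5 this is impossible if $m_i$ is special. This completes the proof.

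The poles found in [1] are therefore independent of the ansatz used there. No choice of coefficients gives a representation (7.2) at the masses (1.1), including the massless case in flat space.

## 8 Conclusions

Scalar theories of the class (6.1) admit an action bilinear in unfolded curvatures exactly when their free limits have no shift modes. Interactions produce no further obstructions. In particular, the discrepancy found in [1] for the minimal Yang–Mills coupling can be removed to all orders by correcting the curvatures and the coefficients $E_{AB}$.

The same mechanism governs currents. Pseudolocal exactness, first observed in $AdS_3$ [6], holds for any spin and any $d\ge3$, unless finite-dimensional submodules are present. For a scalar with shift modes of degree $k$ in $(A)dS_d$, the spins that remain nontrivial are $1,\dots,k+1$.

Three questions are left open. First, (7.2) is an identity of formal series, and we make no statement about convergence. Second, the gauge fields are arbitrary but external. Since $\beta$ may contain all their derivatives, varying them requires a prescription of the kind discussed in [9]. Third, couplings to higher spin one-forms are not covered. Each such one-form lowers the degree in $e^a$, so the cohomology in degrees zero and one may contribute.

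## References

[1] O. V. Shaynkman and M. A. Vasiliev, *Scalar field in any dimension from the higher spin gauge theory perspective*, Theor. Math. Phys. **123** (2000) 683, hep-th/0003123.

[2] E. S. Fradkin and M. A. Vasiliev, Phys. Lett. **B189** (1987) 89; Nucl. Phys. **B291** (1987) 141.

[3] D. S. Ponomarev and M. A. Vasiliev, *Frame-like action and unfolded formulation for massive higher-spin fields*, arXiv:1001.0062.

[4] N. Misuna, *Unfolded dynamics approach and quantum field theory*, arXiv:2208.04306.

[5] K. B. Alkalaev and M. Grigoriev, *Frame-like Lagrangians and presymplectic AKSZ-type sigma models*, arXiv:1312.5296; M. Grigoriev, *Presymplectic structures and intrinsic Lagrangians*, arXiv:1606.07532.

[6] S. F. Prokushkin and M. A. Vasiliev, *Currents of arbitrary spin in $AdS_3$*, hep-th/9906149; *Cohomology of arbitrary spin currents in $AdS_3$*, hep-th/9907020.

[7] P. Kessel, G. Lucena Gómez, E. Skvortsov and M. Taronna, *Higher spins and matter interacting in dimension three*, arXiv:1505.05887.

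[8] A. Sharapov and E. Skvortsov, *Characteristic cohomology and observables in higher spin gravity*, arXiv:2006.13986.

[9] E. Skvortsov and M. Taronna, *On locality, holography and unfolding*, arXiv:1508.04764.

[10] A. Borel and N. Wallach, *Continuous Cohomology, Discrete Subgroups, and Representations of Reductive Groups*, 2nd ed., AMS, 2000.

[11] A. M. Vinogradov, *The $\mathcal C$-spectral sequence, Lagrangian formalism, and conservation laws, I, II*, J. Math. Anal. Appl. **100** (1984) 1, 41.

[12] N. Boulanger, C. Iazeolla and P. Sundell, *Unfolding mixed-symmetry fields in AdS and the BMV conjecture: I*, arXiv:0812.3615.

[13] C. Peskine and L. Szpiro, Publ. Math. IHÉS **42** (1973) 47; W. Bruns and J. Herzog, *Cohen–Macaulay Rings*, Cambridge University Press, 1993, Chapter 1.

[14] J. Bonifacio, K. Hinterbichler, A. Joyce and R. A. Rosen, *Shift symmetries in (anti) de Sitter space*, arXiv:1812.08167; K. Hinterbichler, *Dualities among massive, partially massless and shift symmetric fields on (A)dS*, arXiv:2402.16938.

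[15] A. A. Tarusov and M. A. Vasiliev, *On the variational principle in the unfolded dynamics*, arXiv:2111.12691.
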